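\documentclass{article}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newcommand{\qed}{\hfill$\square$\par\vskip12pt}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\hf}{hf}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Borchardt's Identity for All Powers\\ and a Conjecture of Preissmann}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classical identities of Cauchy and Borchardt evaluate the determinant of the matrix
$\left((x_i+y_j)^{-k}\right)_{i,j=1}^n$ for $k=1$ and $k=2$. We extend them to every
positive integer $k$: the determinant is Cauchy's determinant times an explicit
polynomial in the quantities $1/(x_i+y_j)$ with non-negative coefficients. This proves
a conjecture of E.~Preissmann, by which the numerator of the determinant, divided by the
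two Vandermonde products, has non-negative coefficients. The quotient is even Schur
positive in either set of variables. For real exponents we show that Cauchy's product
formula survives as an inequality. A limiting case settles a conjectured upper bound on
$\det(e^{x_iy_j})$, and we also find the best constant in the matching lower bound.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The \textit{Cauchy matrix} of two vectors $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_n)$ is
$$
C=\left(\frac1{x_i+y_j}\right)_{i,j=1}^n .
$$
We write $A^{\circ s}=(a_{ij}^s)$ for the entrywise, or \textit{Hadamard}, power of a
matrix $A$, and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The identities of Cauchy and of
Borchardt \cite{borchardt} read
\begin{equation}\label{eq:CB}
\det C=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i+y_j)},\qquad
\det C^{\circ2}=\det C\,\per C,
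\end{equation}
where $\per$ is the permanent. Carlitz and Levine \cite{CL} showed that the second
identity holds for every matrix whose entrywise reciprocal has rank at most $2$.

Since $\det C^{\circ k}$ is alternating in $x$ and in $y$, for each positive integer $k$
there is a polynomial $P_k$ with integer coefficients, symmetric in $x$ and in $y$,
such that
\begin{equation}\label{eq:Pk}
\det C^{\circ k}=\frac{\Delta(x)\Delta(y)\,P_k(x,y)}{\prod_{i,j}(x_i+y_j)^k}.
\end{equation}
By (\ref{eq:CB}), the coefficients of $P_1$ and $P_2$ are non-negative. E.~Preissmann
conjectured that this is so for all $k$ and $n$. The conjecture is recorded in
O.~L\'ev\^eque's collection of conjectures \cite{lev1}.

A second note in that collection \cite{lev2} conjectures that
\begin{equation}\label{eq:lev}
\det\left(e^{x_iy_j}\right)_{i,j=1}^n\le
\prod_{i}e^{x_iy_i}\prod_{i<j}\left(1-e^{-(x_i-x_j)(y_i-y_j)}\right)
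\end{equation}
whenever $x_1\ge\cdots\ge x_n$ and $y_1\ge\cdots\ge y_n$, and reports that this holds
for $n\le3$. The two problems concern the same family of matrices, because $e^{xy}$ is
the limit of $(1-xy/s)^{-s}$ as $s\to\infty$.

Several earlier results bear on these questions. Lascoux \cite{lascoux} expressed a
one-parameter deformation of $P_k$ through a determinant of Schur functions, a formula
that still involves cancellation. Other formulas for $\det C^{\circ k}$ are in
\cite{kam}. The closest positivity result is due to Karp and Purbhoo \cite{KP}: a space
of polynomials whose Wronskian has only non-positive real zeros has Pl\"ucker coordinates
of one sign. Applied to the span of the polynomials $\prod_{l\ne j}(t+y_l)^k$, it shows
that $P_k$ is Schur positive in $x$ once the $y_j$ have been given positive numerical
values. Preissmann's conjecture concerns the coefficients in $x$ and $y$ together.
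As for (\ref{eq:lev}), Graczyk and Sawyer \cite{GS} proved that its two sides are
comparable, with unspecified constants depending on $n$. Further bounds on the same
determinant were given by Floater \cite{floater}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
We prove both conjectures, each in a stronger form. The first task is to find what
replaces the permanent in (\ref{eq:CB}).

For an array $M=(M_{ij})$ of non-negative integers, put $M!=\prod M_{ij}!$ and
$A^M=\prod a_{ij}^{M_{ij}}$. Let $Z$ be an $n\times n$ matrix of indeterminates and
$m\ge0$ an integer. Define integers $c_M$ and a polynomial $\per_m$ by
\begin{equation}\label{eq:perm}
(\det Z)^m=\sum_M c_MZ^M,\qquad
\per_m A=\frac1{(m!)^n}\sum_M c_M^2\,M!\,A^M .
\end{equation}
Both sums run over the arrays whose row and column sums all equal $m$. In particular,
$\per_0=1$ and $\per_1=\per$.

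\begin{theorem}\label{th:id}
Let $A$ be a complex $n\times n$ matrix with non-zero entries such that $(1/a_{ij})$ has
rank at most $2$. Then, for every integer $m\ge0$,
$$
\det A^{\circ(m+1)}=\det A\,\per_m A .
$$
\end{theorem}

For $n=2$, put $a=a_{11}a_{22}$ and $b=a_{12}a_{21}$. Then
$\per_mA=\sum_{j=0}^m a^jb^{m-j}$, and the theorem is the usual factorisation of
$a^{m+1}-b^{m+1}$. For $m=2$ and any $n$, regard $M$ as a bipartite multigraph. It
consists of doubled edges and of cycles, of lengths $2\ell_1,\ldots,2\ell_p\ge4$ say, and
$|c_M|=2^p$. The coefficient of $A^M$ in $\per_2A$ is therefore $\prod_i2^{2-\ell_i}$.

Theorem \ref{th:id} applies to $C$, and leads to Preissmann's conjecture. We write
$s_\lambda$ for the Schur polynomials.

\begin{theorem}\label{th:pos}
For all $n\ge1$ and $m\ge0$,
\begin{equation}\label{eq:Pformula}
P_{m+1}(x,y)=\frac1{(m!)^n}\sum_Mc_M^2\,M!\prod_{i,j}(x_i+y_j)^{m-M_{ij}} .
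\end{equation}
Hence every $P_k$ has non-negative coefficients. Moreover, the coefficient in $P_k$ of any
monomial in $y$ is a non-negative linear combination of the $s_\lambda(x)$. The same holds
with $x$ and $y$ interchanged.
\end{theorem}

Schur positivity in both sets of variables at once is false. For $n=3$, the part of $P_2$
of degree $3$ in $x$ is, in monomial symmetric functions,
$$
m_{21}(x)m_{21}(y)+6m_{21}(x)m_{111}(y)+6m_{111}(x)m_{21}(y)+12m_{111}(x)m_{111}(y).
$$
As $m_{21}=s_{21}-2s_{111}$, the coefficient of $s_{111}(x)s_{111}(y)$ is $-8$.

The method also works for Pfaffians. Let $Z$ now be a generic skew-symmetric
$2n\times2n$ matrix, and let arrays be indexed by the pairs $i<j$. Define $\hf_m$ by
(\ref{eq:perm}), with $\Pf Z$ in place of $\det Z$. Thus $\hf_1$ is the hafnian.

\begin{theorem}\label{th:pf}
For indeterminates $x_1,\ldots,x_{2n}$ and every integer $m\ge0$,
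$$
\Pf\left(\frac{x_i-x_j}{(x_i+x_j)^{m+1}}\right)
=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}\cdot\hf_m\left(\frac1{x_i+x_j}\right).
$$
\end{theorem}
The case $m=0$ is Schur's Pfaffian identity, and the case $m=1$ is the theorem of
Ishikawa, Kawamuko and Okada \cite{IKO}.

We turn to real exponents. In terms of the cross-ratios
$$
\rho_{ij}=\frac{(x_i+y_i)(x_j+y_j)}{(x_i+y_j)(x_j+y_i)},
$$
Cauchy's formula says that $\det C=\prod_i(x_i+y_i)^{-1}\prod_{i<j}(1-\rho_{ij})$.
For other exponents this becomes an inequality.

\begin{theorem}\label{th:ineq}
Let $x_1<\cdots<x_n$ and $y_1<\cdots<y_n$, with $x_1+y_1>0$. For real $s\ge1$,
\begin{equation}\label{eq:ineq}
\det C^{\circ s}\le\prod_i(x_i+y_i)^{-s}\prod_{i<j}\left(1-\rho_{ij}^s\right).
\end{equation}
For $0<s\le1$ the inequality is reversed. Equality holds if and only if $s=1$ or $n\le2$.
\end{theorem}

The limit $s\to\infty$ gives the upper bound in our last theorem.

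\begin{theorem}\label{th:exp}
If $x_1>\cdots>x_n$ and $y_1>\cdots>y_n$, then
$$
\frac1{1!\,2!\cdots(n-1)!}\le
\frac{\det\left(e^{x_iy_j}\right)}
{\prod_ie^{x_iy_i}\prod_{i<j}\left(1-e^{-(x_i-x_j)(y_i-y_j)}\right)}\le1 .
$$
Both constants are best possible for every $n$.
\end{theorem}

This proves (\ref{eq:lev}), since both of its sides vanish when two $x_i$ or two $y_i$
coincide. The inequality has a probabilistic reading. By the Karlin--McGregor formula
\cite{KM}, $\det(e^{x_iy_j})/\prod_ie^{x_iy_i}$ is the probability that $n$ independent
Brownian bridges, going from $x_i$ to $y_i$ in unit time, never meet. This probability is
therefore at most the product of the corresponding probabilities for the $\binom n2$ pairs.

The identities will come from computing one trace in two bases. One basis produces the
determinant, and the other makes positivity visible. Theorem \ref{th:ineq} will come from
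a single step of Gaussian elimination, combined with the Desnanot--Jacobi identity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
Let $\mathcal P$ be the ring of polynomials in finitely many variables $z_e$. For
homogeneous $f\in\mathcal P$, let $f(\partial)$ be the result of replacing each $z_e$ by
$\partial/\partial z_e$, and put $\Omega_f\,p=f(\partial)(fp)$. Let $T$ be the substitution
$z_e\mapsto t_ez_e$. Both operators preserve degrees. We write $\Tr(\Omega_fT)$ for the sum
of the traces on all homogeneous components, which is a formal power series in the $t_e$.

\begin{proposition}\label{prop:trace}
If $f=\sum_Mc_Mz^M$ is homogeneous and $g_e=1/(1-t_e)$, then
$$
\Tr(\Omega_fT)=\prod_eg_e\cdot\sum_Mc_M^2\,M!\,g^M .
$$
\end{proposition}
\textit{Proof.}
The polynomial $\partial^{M'}z^{M+N}$ contains the monomial $z^N$ only if $M'=M$. The
diagonal entry of $\Omega_fT$ at $z^N$ is therefore $t^N\sum_Mc_M^2(M+N)!/N!$. Now sum over
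$N$, using
$$
\sum_{b\ge0}\frac{(a+b)!}{b!}\,t^b=\frac{a!}{(1-t)^{a+1}}
$$
in each variable.
\qed

To compute the same trace differently, we use the Capelli identities in the following
standard form; see \cite[Section 11]{HU} and \cite{KS}. There are two cases.
\begin{enumerate}
\item[(D)] The variables are the entries of an $n\times n$ matrix $Z$. We take $f=\det Z$
and $t_{ij}=\xi_i\eta_j$, and put $l_i=\lambda_i+n-i$ and
$\chi_\lambda=s_\lambda(\xi)s_\lambda(\eta)$.
\item[(P)] The variables are the entries $z_{ij}$, $i<j$, of a skew-symmetric
$2n\times2n$ matrix $Z$. We take $f=\Pf Z$ and $t_{ij}=\xi_i\xi_j$, and put
$l_i=\lambda_i+2(n-i)$ and
$\chi_\lambda=s_{(\lambda_1,\lambda_1,\ldots,\lambda_n,\lambda_n)}(\xi)$.
\end{enumerate}
In both cases $\mathcal P=\bigoplus_\lambda W_\lambda$, where $\lambda$ runs over the
partitions with at most $n$ parts. The space $W_\lambda$ is homogeneous of degree
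$|\lambda|$ and invariant under $T$, which has trace $\chi_\lambda$ on it. Furthermore,
$fW_\lambda=W_{\lambda+(1,\ldots,1)}$, and the operator $p\mapsto f\cdot f(\partial)p$ acts
on $W_\lambda$ as the scalar $l_1\cdots l_n$.

For $p\in W_\lambda$ and $j\ge1$, these facts give
$f(\partial)(f^jp)=\prod_i(l_i+j)\,f^{j-1}p$. Hence $\Omega_{f^m}$ acts on $W_\lambda$ as the
scalar $\prod_i(l_i+1)\cdots(l_i+m)$, and
\begin{equation}\label{eq:spec}
\frac1{(m!)^n}\Tr(\Omega_{f^m}T)=\sum_\lambda\prod_{i=1}^n\binom{l_i+m}m\,\chi_\lambda .
\end{equation}

\textit{Proof of Theorem \ref{th:id}.}
We are in case (D). Let $G=(g_{ij})$ with $g_{ij}=1/(1-\xi_i\eta_j)$, so that
$g_{ij}^{m+1}=\sum_{l\ge0}\binom{l+m}m\xi_i^l\eta_j^l$. By the Cauchy--Binet formula,
\begin{align*}
\det G^{\circ(m+1)}
&=\sum_{l_1>\cdots>l_n\ge0}\ \prod_i\binom{l_i+m}m\det(\xi_i^{l_j})\det(\eta_i^{l_j})\\
&=\Delta(\xi)\Delta(\eta)\sum_\lambda\prod_i\binom{l_i+m}m s_\lambda(\xi)s_\lambda(\eta).
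\end{align*}
By (\ref{eq:spec}) and Proposition \ref{prop:trace}, applied to $f^m$, this means that
$$
\det G^{\circ(m+1)}=\Delta(\xi)\Delta(\eta)\prod_{i,j}g_{ij}\cdot\per_mG .
$$
The case $m=0$ shows that the factor in front of $\per_mG$ is $\det G$. So the theorem holds
for $G$ as an identity of power series, and hence of rational functions.

Both sides of the theorem are homogeneous of degree $m+1$ in each row and in each column of
$A$. It therefore holds whenever $1/a_{ij}=p_iq_j(1-\xi_i\eta_j)$. Matrices of this form are
dense among those of rank at most $2$, and the general case follows by continuity.
\qed

\textit{Proof of Theorem \ref{th:pf}.}
We are in case (P). Let $g_{ij}=1/(1-\xi_i\xi_j)$ and $b_{ij}=(\xi_i-\xi_j)g_{ij}^{m+1}$.
In the exterior algebra on $e_1,\ldots,e_{2n}$, put $w_l=\sum_i\xi_i^le_i$. Then
$$
\omega:=\sum_{i<j}b_{ij}\,e_i\wedge e_j=\sum_{l\ge0}\binom{l+m}m\,w_{l+1}\wedge w_l ,
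$$
and $\Pf(b_{ij})$ is the coefficient of $e_1\wedge\cdots\wedge e_{2n}$ in $\omega^n/n!$.
The non-zero terms of $\omega^n/n!$ correspond to sequences $l_1>\cdots>l_n\ge0$ with gaps
at least $2$, that is, to $l_i=\lambda_i+2(n-i)$ for a partition $\lambda$. The alternant
with exponents $l_1+1,l_1,\ldots,l_n+1,l_n$ equals $\prod_{i<j}(\xi_i-\xi_j)\,\chi_\lambda$.
By (\ref{eq:spec}) and Proposition \ref{prop:trace},
$$
\Pf(b_{ij})=\prod_{i<j}\big((\xi_i-\xi_j)g_{ij}\big)\cdot\hf_m(g_{ij}).
$$
In this identity of rational functions, substitute $\xi_i=(x_i-1)/(x_i+1)$. With
$p_i=(x_i+1)/\sqrt2$ we get
$$
(\xi_i-\xi_j)g_{ij}=\frac{x_i-x_j}{x_i+x_j},\qquad g_{ij}=\frac{p_ip_j}{x_i+x_j}.
$$
Cancelling $\prod_ip_i^m$ from both sides gives the theorem.
\qed

For Schur positivity we use a version of the familiar fact that a positive definite class
function is a non-negative combination of characters. Projections onto isotypic components
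are also the source of positivity in \cite{KP}. Inner products are linear in their first
argument.

\begin{proposition}\label{prop:schur}
Let $w\in(\C^n)^{\otimes L}$ and $j_1,\ldots,j_L\in\{1,\ldots,n\}$. For $n\times n$ matrices
$X$, put
$$
\Phi(X;y)=\big\langle\big((X+y_{j_1}I)\otimes\cdots\otimes(X+y_{j_L}I)\big)w,\,w\big\rangle .
$$
Suppose that $\Phi(UXU^*;y)=\Phi(X;y)$ for all unitary $U$. Then the coefficient in $\Phi$
of any monomial in $y$ is a non-negative linear combination of Schur polynomials in the
eigenvalues of $X$.
\end{proposition}
\textit{Proof.}
Such a coefficient is a sum of terms $\langle\pi(X)w,w\rangle$, where $\pi(X)$ acts as $X$
on some tensor factors and as the identity on the others. By hypothesis, the sum does not
change when we replace $X$ by $UXU^*$ and average over Haar measure. It is enough to examine
the average of one term.

The map $\pi$ is a polynomial representation of $GL_n(\C)$, and is unitary on the unitary
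group. It therefore splits into an orthogonal sum of irreducible polynomial representations
$V_\nu$, with characters $s_{\lambda(\nu)}$. Let $w_\nu$ be the component of $w$ in $V_\nu$.
By Schur's lemma, the average of $\pi(UXU^*)$ is a scalar on $V_\nu$, and the scalar is
determined by the trace. Hence
$$
\int\langle\pi(UXU^*)w,w\rangle\,dU
=\sum_\nu\frac{\|w_\nu\|^2}{\dim V_\nu}\,s_{\lambda(\nu)}(X),
$$
as required.
\qed

\textit{Proof of Theorem \ref{th:pos}.}
Theorem \ref{th:id}, together with (\ref{eq:CB}) and (\ref{eq:Pk}), gives
\begin{equation}\label{eq:Pper}
P_{m+1}=\prod_{i,j}(x_i+y_j)^m\cdot\per_mC .
\end{equation}
This is (\ref{eq:Pformula}). Since $M_{ij}\le m$, every term there is a polynomial with
non-negative coefficients.

It remains to prove Schur positivity, for which we may assume $n\ge2$ and $m\ge1$. For each
$M$, let $v_M\in((\C^n)^{\otimes m})^{\otimes n}$ be the product tensor whose $j$-th block is
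the average of all rearrangements of
$e_1^{\otimes M_{1j}}\otimes\cdots\otimes e_n^{\otimes M_{nj}}$. These tensors are mutually
orthogonal, and $\|v_M\|^2=M!/(m!)^n$. Under the usual identification of symmetric tensors
with polynomials, $v_M$ corresponds to $Z^M$, and the action of $H^{\otimes mn}$ corresponds
to the substitution $Z\mapsto H^TZ$. The tensor $v=\sum_Mc_Mv_M$ corresponds to $(\det Z)^m$.
For every $n\times n$ matrix $H$ we thus have
\begin{equation}\label{eq:inv}
H^{\otimes mn}v=(\det H)^m\,v .
\end{equation}

Let $\cof B$ denote the matrix of cofactors of $B$, and define
$$
\Phi(X;y)=\Big\langle\Big(\bigotimes_{j=1}^n\cof(X+y_jI)^{\otimes m}\Big)v,\,v\Big\rangle .
$$
If $X$ is diagonal with entries $x_i$, then $\cof(X+y_jI)$ is diagonal with entries
$(x_i+y_j)^{-1}\prod_l(x_l+y_j)$. Each $v_M$ is then an eigenvector of the operator in
brackets, with eigenvalue $C^M\prod_{i,j}(x_i+y_j)^m$. By (\ref{eq:Pper}),
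$\Phi(X;y)=P_{m+1}(x,y)$.

We check that Proposition \ref{prop:schur} applies to $\Phi$. Let
$J:\C^n\to(\C^n)^{\otimes(n-1)}$ send $e_i$ to $(-1)^i$ times the unit vector obtained by
antisymmetrising $\bigotimes_{l\ne i}e_l$. Then $\cof B=J^*B^{\otimes(n-1)}J$, so $\Phi$ has
the required form, with $w=J^{\otimes mn}v$. For unitary $U$ we have
$\cof(UBU^*)=(U^T)^*(\cof B)\,U^T$. By (\ref{eq:inv}) with $H=U^T$,
$$
\Phi(UXU^*;y)=|\det U|^{2m}\,\Phi(X;y)=\Phi(X;y).
$$
This proves Schur positivity in $x$. The statement for $y$ follows because
$P_k(x,y)=P_k(y,x)$.
\qed

We now come to the inequalities. For vectors $u$ and $v$ of equal length, write
$D_s(u;v)=\det\left((u_i+v_j)^{-s}\right)$. The next formula is the counterpart, for Cauchy
powers, of the interlacing integral that is used for exponentials in \cite{GS}.

\begin{proposition}\label{prop:elim}
Let $s>0$, $r\ge1$ and $u_0<\cdots<u_r$, and let $\eta,v_1,\ldots,v_r$ be greater than
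$-u_0$. Put $B(u)=\prod_{i=1}^r[u_{i-1},u_i]$. Then
$$
D_s\big(u;(\eta,v)\big)=\frac{s^r\prod_{j=1}^r(v_j-\eta)}{\prod_{i=0}^r(u_i+\eta)^s}
\int_{B(u)}\prod_{i=1}^r(z_i+\eta)^{s-1}\,D_{s+1}(z;v)\,dz .
$$
In particular, $D_s$ is positive whenever both of its arguments are strictly increasing and
all the sums in the matrix are positive.
\end{proposition}
\textit{Proof.}
Multiply row $i$ by $(u_i+\eta)^s$, so that the first column consists of ones. For
$i=r,r-1,\ldots,1$, subtract row $i-1$ from row $i$. This clears the first column below its
top entry, and leaves an $r\times r$ determinant with entries
$$
\left(\frac{u_i+\eta}{u_i+v_j}\right)^s-\left(\frac{u_{i-1}+\eta}{u_{i-1}+v_j}\right)^s
=s(v_j-\eta)\int_{u_{i-1}}^{u_i}\frac{(z+\eta)^{s-1}}{(z+v_j)^{s+1}}\,dz .
$$
Linearity in the rows gives the formula. Positivity follows by induction on the size, for
all $s>0$ simultaneously.
\qed

\begin{proposition}\label{prop:ratio}
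Let $n\ge2$, and let $x$ and $y$ be as in Theorem \ref{th:ineq}. Put
$x'=(x_1,\ldots,x_{n-1})$ and $x''=(x_2,\ldots,x_n)$, define $y'$ and $y''$ in the same way,
and let
$$
R=\frac{D_s(x';y'')\,D_s(x'';y')}{D_s(x';y')\,D_s(x'';y'')}.
$$
If $n=2$ or $s=1$, then $R=\rho_{1n}^s$. If $n\ge3$, then $R>\rho_{1n}^s$ for $s>1$, and
$R<\rho_{1n}^s$ for $0<s<1$.
\end{proposition}
\textit{Proof.}
The case $n=2$ is the definition of $\rho_{12}$, so let $r=n-2\ge1$. Put
$v=(y_2,\ldots,y_{n-1})$ and
$$
h(t)=\frac{t+y_n}{t+y_1}.
$$
The function $h$ is positive and strictly decreasing on $[x_1,x_n]$, and
$h(x_n)/h(x_1)=\rho_{1n}$.

Let $u$ be $x'$ or $x''$. We have $D_s(u;y')=D_s(u;(y_1,v))$ and
$D_s(u;y'')=(-1)^rD_s(u;(y_n,v))$. Applying Proposition \ref{prop:elim} to both gives
$$
\frac{D_s(u;y'')}{D_s(u;y')}
=\prod_{j=2}^{n-1}\frac{y_n-y_j}{y_j-y_1}\cdot\prod_{i=0}^rh(u_i)^{-s}\cdot E(u).
$$
Here $E(u)$ is the average of $\prod_ih(z_i)^{s-1}$ over $B(u)$ with respect to the weight
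$\prod_i(z_i+y_1)^{s-1}D_{s+1}(z;v)$, which is positive in the interior of $B(u)$. Dividing
the formula for $x'$ by the one for $x''$, we obtain
$$
R=\rho_{1n}^s\,\frac{E(x')}{E(x'')} .
$$
In the interior of $B(x')$ we have $z_i<x_{i+1}$ for all $i$, while in the interior of
$B(x'')$ we have $z_i>x_{i+1}$. For $s>1$ it follows that
$$
E(x')>\prod_{i=1}^rh(x_{i+1})^{s-1}>E(x'').
$$
For $s<1$ both inequalities are reversed, and for $s=1$ all three quantities equal $1$.
\qed

\textit{Proof of Theorem \ref{th:ineq}.}
For $i\le j$, let $d_{i,j}$ be the principal minor of $C^{\circ s}$ on the indices
$i,\ldots,j$, and put $d_{i+1,i}=1$. These numbers are positive by Proposition
\ref{prop:elim}. For $i<j$, let $R_{ij}$ be the ratio in Proposition \ref{prop:ratio}, formed
from $(x_i,\ldots,x_j)$ and $(y_i,\ldots,y_j)$. The Desnanot--Jacobi identity states that
$$
\frac{d_{i,j}\,d_{i+1,j-1}}{d_{i,j-1}\,d_{i+1,j}}=1-R_{ij}.
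$$
For fixed $j$, the product of the left sides over $i=1,\ldots,j-1$ telescopes to
$d_{1,j}/(d_{1,j-1}d_{j,j})$. Multiplying over $j$ gives
$$
\det C^{\circ s}=\prod_i(x_i+y_i)^{-s}\prod_{i<j}(1-R_{ij}).
$$
All the numbers $1-R_{ij}$ and $1-\rho_{ij}^s$ are positive. Comparing them factor by factor,
by Proposition \ref{prop:ratio}, yields both inequalities and the cases of equality.
\qed

For the lower bound in Theorem \ref{th:exp} we need the character formula of Feigin, Fourier
and Littelmann \cite{FFL}. Call a sequence of pairs $(i,j)$, $1\le i<j\le n$, a
\textit{path} if each step increases one of the two indices by $1$. For a partition $\lambda$
with at most $n$ parts, let $S(\lambda)$ be the set of arrays $(k_{ij})_{i<j}$ of
non-negative integers such that, for all $a<b$, the sum along every path from $(a,a+1)$ to
$(b-1,b)$ is at most $\lambda_a-\lambda_b$. Their formula is
\begin{equation}\label{eq:FFL}
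s_\lambda(t_1,\ldots,t_n)=t^\lambda\sum_{k\in S(\lambda)}\ \prod_{i<j}(t_j/t_i)^{k_{ij}} .
\end{equation}

\textit{Proof of Theorem \ref{th:exp}.}
Put $\theta_{ij}=(x_i-x_j)(y_i-y_j)$. The ratio in the theorem does not change when a
constant is added to all $x_i$, so we may assume that $x_n>0$.

In terms of the entries $a_{ij}$ of $C^{\circ s}$, inequality (\ref{eq:ineq}) reads
\begin{equation}\label{eq:entries}
\det(a_{ij})\le\prod_ia_{ii}\prod_{i<j}\left(1-\frac{a_{ij}a_{ji}}{a_{ii}a_{jj}}\right).
\end{equation}
This form is preserved when rows are multiplied by positive numbers. For large $s$, the
increasing sequences $(1/x_i)$ and $(-y_j/s)$ satisfy the hypotheses of Theorem
\ref{th:ineq}. Hence (\ref{eq:entries}) holds for $a_{ij}=(1-x_iy_j/s)^{-s}$. Letting
$s\to\infty$ gives the upper bound.

For the lower bound, note that $(i,j)$ lies on a path from $(i,i+1)$ to $(j-1,j)$. Thus
$S(\lambda)$ is contained in the box $\prod_{i<j}\{0,1,\ldots,\lambda_i-\lambda_j\}$, and its
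indicator function is non-increasing in each coordinate. If $t_1\ge\cdots\ge t_n>0$, so is
the summand in (\ref{eq:FFL}). By the Harris--FKG inequality \cite{FKG}, two such functions
are non-negatively correlated under the uniform measure on the box. The average of the
summand over $S(\lambda)$ is therefore at least its average over the box:
$$
\frac{s_\lambda(t_1,\ldots,t_n)}{s_\lambda(1,\ldots,1)}\ge
t^\lambda\prod_{i<j}\frac1{\lambda_i-\lambda_j+1}\sum_{k=0}^{\lambda_i-\lambda_j}(t_j/t_i)^k .
$$
With $l_i=\lambda_i+n-i$, Weyl's character and dimension formulas turn the left side into
$$
1!\,2!\cdots(n-1)!\;\frac{\det(t_j^{l_i})}{\prod_{i<j}(t_i-t_j)(l_i-l_j)} .
$$
Take $\lambda_i=\lfloor Nx_i\rfloor$ and $t_i=e^{y_i/N}$, and let $N\to\infty$. The averages
on the right tend to $\int_0^1e^{-\theta_{ij}u}\,du$, and we find
$$
1!\,2!\cdots(n-1)!\;\frac{\det(e^{x_iy_j})}{\prod_{i<j}\theta_{ij}}
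\ge\prod_ie^{x_iy_i}\prod_{i<j}\frac{1-e^{-\theta_{ij}}}{\theta_{ij}} ,
$$
which is the lower bound.

To see that the constants are best possible, replace $x$ by $\tau x$. As $\tau\to\infty$,
the diagonal term dominates the determinant, by the strict rearrangement inequality, and the
ratio tends to $1$. As $\tau\to0$, the Cauchy--Binet formula applied to the exponential
series gives
$$
\det(e^{\tau x_iy_j})\sim\frac{\prod_{i<j}(\tau\theta_{ij})}{1!\,2!\cdots(n-1)!},
$$
so the ratio tends to the lower constant.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textit{Remark.}
If the $a_{ij}$ are positive, then $(m!)^n\per_mA$ is the expectation of $|\det Z|^{2m}$,
where the $z_{ij}$ are independent circular complex Gaussians with variances $a_{ij}$. For
$A=C$ this is the generalised Wishart ensemble of Borodin and P\'ech\'e \cite{BP}. Their
formula for the joint density of the eigenvalues of $ZZ^*$ provides another route to
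Theorem \ref{th:id}.

\end{document}
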